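\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\newtheorem{defi}[prop]{Definition}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Si{\Sigma}
\def\p{\partial}
\def\e{\epsilon}
\def\bz{{\bar z}}
\def\tn{\widetilde\nabla}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cP{\mathcal P}
\def\tr{\operatorname{tr}}
\def\dv{\operatorname{div}}

\begin{document}
\title[Reference surfaces and quasi-local energy-momentum]{On Minkowski reference surfaces and the quasi-local energy-momentum of untrapped spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every untrapped or marginally trapped sphere enclosing data with the dominant energy condition has a unique canonical reference surface in Minkowski space, unless the data carry a parallel spinor. No convexity, symmetry or smallness is assumed. The reference is a conformal immersion which bounds an immersed maximal ball, and it is found by a convex minimization. It defines a timelike quasi-local energy-momentum, which vanishes for spheres in Minkowski space. The resulting mass tends to the ADM mass along nearly round surfaces, and along many non-convex ones.
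\end{abstract}
\maketitle

\section{Introduction}

The total mass of an isolated gravitating system is measured at spatial infinity. We begin with the setting. An {\it initial data set} is a connected oriented Riemannian $3$-manifold with metric $g$ and a symmetric $2$-tensor $k$. In a spacetime, $k(Y,Z)=\langle\nabla_Yn,Z\rangle$, where $n$ is the future unit normal. Put
$$\mu=\tfrac12\big(R-|k|^2+(\tr k)^2\big),\qquad J=\dv k-d\tr k .$$
The {\it dominant energy condition} is $\mu\ge|J|$.

\begin{defi}
An initial data set $(M,g,k)$ is {\it asymptotically flat} (AF) of order $\tau\in(\frac12,1]$ if $\mu,J\in L^1$ and, outside a compact set, $M$ is the complement of a ball in $\R^3$ with
$$|g-\delta|+|x||\p g|+|x|^2|\p^2g|+|x||k|+|x|^2|\p k|=O(|x|^{-\tau}).$$
Its ADM energy and momentum are the limits over large coordinate spheres
$$E=\lim\frac1{16\pi}\int(g_{ij,i}-g_{ii,j})\nu^j,\qquad \Pi_i=\lim\frac1{8\pi}\int(k_{ij}-(\tr k)g_{ij})\nu^j .$$
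When $E>|\Pi|$, its ADM mass is $m_{ADM}=\sqrt{E^2-|\Pi|^2}$.
\end{defi}

To assign an energy-momentum to a single closed surface is the first problem on Penrose's list \cite{Pe2}. In the Hamiltonian approach, the surface is compared with a reference surface in flat space. Brown and York \cite{BY} use the isometric embedding in $\R^3$, which exists for spheres of positive Gauss curvature \cite{Ni}. Their mass is nonnegative when $k=0$, $R\ge0$ and the mean curvature is positive \cite{ST}. It tends to the ADM mass along coordinate spheres \cite{FST} and, as Shi, Wang and Wu showed, along nearly round surfaces \cite{SWW}.

For general $k$ the reference should lie in Minkowski space $\R^{3,1}$. Wang and Yau \cite{WY} minimize an energy over isometric embeddings with convex spatial projection, and this recovers the ADM energy-momentum \cite{WY2}. Their optimal embedding equation has been solved in limiting and perturbative situations (see \cite{MTX,CWY,ZAY}), but it has no general existence and uniqueness theory. The light cone reference \cite{BLY} always exists, but it sees only the induced metric, so a surface in $\R^{3,1}$ is usually not its own reference. The spinorial energy-momentum of Dougan and Mason \cite{DM} needs no convexity, but it provides no reference surface. This leaves the following question: {\it does every untrapped sphere have a canonical reference surface in $\R^{3,1}$, leading to a positive energy-momentum with the right limit at infinity?}

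We will see that the answer is yes if the reference is required to be conformal instead of isometric. There is one degenerate exception, in which the enclosed data belong to a plane-fronted wave.

Let $\Si$ be a spacelike $2$-sphere with metric $\gamma$ and area element $dA$. Let $\ell_+$ and $\ell_-$ be outgoing and ingoing future null normals with $\langle\ell_+,\ell_-\rangle=-2$. Define $\theta_\pm$ and $\alpha$ by
$$\theta_\pm=\pm\dv_\Si\ell_\pm,\qquad \nabla^\perp\ell_\pm=\pm\alpha\otimes\ell_\pm .$$
In an initial data set one can take $\ell_\pm=n\pm\nu$, where $\nu$ is the outward unit normal. Then $\theta_\pm=H\pm\tr_\Si k$ and $\alpha=k(\cdot,\nu)$. Under a boost $\ell_\pm\to e^{\pm\chi}\ell_\pm$ we have $\theta_\pm\to e^{\pm\chi}\theta_\pm$ and $\alpha\to\alpha+d\chi$. So there is a frame with $\dv\alpha=0$, unique up to a constant boost. We call it a {\it Coulomb frame}. The condition $\dv\alpha=0$ is conformally invariant.

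\begin{defi}
The sphere $\Si$ is {\it untrapped} if $\theta_+\ge0$ and $\theta_->0$. In particular we allow apparent horizons, where $\theta_+\equiv0$. We say that $\Si$ {\it encloses} $\Omega$ if $(\Omega,g,k)$ is a compact initial data set with the dominant energy condition, $\Si$ is a component of $\p\Omega$, and $\theta_-\ge0$ on any other component. The last condition says that the other components are boundaries of black holes.
\end{defi}

\begin{defi}\label{ref}
Fix a Coulomb frame of $\Si$. A {\it reference} for $\Si$ consists of a spacelike immersion $X:\Si\to\R^{3,1}$, a Coulomb frame $\ell^0_\pm$ of $X$, and a future unit timelike vector $T$, such that:
\begin{enumerate}
\item $X$ extends to a spacelike immersion of a compact $3$-manifold with boundary $\Si$, for which $\ell_+^0$ is outgoing;
\item the induced metric is $\gamma_0=e^{2\sigma}\gamma$ for some function $\sigma$, and it has the same total area as $\gamma$;
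\item $\theta^0_-=e^{-\sigma}\theta_-$;
\item the vector-valued measure
$$d\cP=\frac1{16\pi}\big(\theta^0_+-e^{-\sigma}\theta_+\big)\,\ell^0_-\,dA_0$$
satisfies $-\langle d\cP,T\rangle=c\,dA$ for a constant $c\ge0$.
\end{enumerate}
The {\it quasi-local energy-momentum} and {\it mass} of $\Si$ are
$$\cP(\Si)=\int_\Si d\cP,\qquad m(\Si)=\sqrt{-\langle\cP,\cP\rangle}.$$
\end{defi}

\begin{rema}
\begin{enumerate}
\item The definition involves only $\gamma,\theta_\pm,\alpha$. A constant boost of both frames does not change $d\cP$.
\item The factor $e^{-\sigma}$ converts an inverse length on $\Si$ to the length unit of the reference. Conformal boundary data for the Einstein equations go back to Anderson \cite{An}.
\item Across Penrose's collapsing null shell \cite{Pe1}, the metric of a cross section and $\theta_-$ are continuous, while $\theta_+$ jumps by a multiple of the density. Thus a reference presents $\Si$, conformally, as a cross section of a null shell in $\R^{3,1}$ whose energy is uniformly distributed.
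\end{enumerate}
\end{rema}

A spinor on $\Omega$ is called {\it parallel} if it is parallel for Witten's connection $\tn_Y=\nabla_Y+\frac i2k(Y)\cdot$. Parallel spinors are very rare. They force $\mu=|J|$ everywhere, and for $k=0$ they force $g$ to be flat. They occur in Minkowski space and in pp-waves, which are also the degenerate cases for the Dougan--Mason mass \cite{Sz}.

Our main results are the following.

\begin{theo}\label{A}
Let $\Si$ be an untrapped sphere enclosing $\Omega$, and suppose that $\Omega$ has no nonzero parallel spinor. Then $\Si$ has a reference, unique up to the isometries of $\R^{3,1}$ that preserve the time orientation. It has $c>0$, and it bounds an immersed maximal spacelike ball.
\end{theo}

\begin{theo}\label{B}
Let $\Si$ be an untrapped sphere enclosing $\Omega$.
\begin{enumerate}
\item If $\Omega$ has no nonzero parallel spinor, then $\cP(\Si)$ is future timelike.
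\item If $\Omega$ is a spacelike hypersurface of $\R^{3,1}$ with $\p\Omega=\Si$, then $\Si$ is its own reference, and every reference has $\cP=0$. Conversely, if $\Si$ has a reference with $\cP=0$, then $(\Omega,g,k)$ is locally a hypersurface of $\R^{3,1}$.
\item If the parallel spinors form a space of dimension one, then $\Si$ has no reference.
\end{enumerate}
\end{theo}

We say that embedded spheres $\Si_r$ in an AF end have {\it bounded shape} if $\Si_r$ surrounds $\{|x|<r\}$ and its Euclidean mean curvature, second fundamental form and intrinsic diameter satisfy
$$\hat H\ge (Cr)^{-1},\qquad|\hat A|\le Cr^{-1},\qquad \operatorname{diam}\Si_r\le Cr .$$
Nearly round surfaces have bounded shape, by \cite[Proposition 3.2]{SWW}. So do the dilations of any embedded sphere with $\hat H>0$ that surrounds the origin.

\begin{theo}\label{C}
Let $(M,g,k)$ be AF with $E>|\Pi|$, and let $\Si_r$ have bounded shape. Then $\Si_r$ has a unique reference for large $r$, and
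$$\lim_{r\to\infty}m(\Si_r)=m_{ADM}.$$
\end{theo}

The reference is not isometric in general, so we do not solve the Wang--Yau equation. The curvature $d\alpha$ of the normal bundle is not matched. As in \cite{DM}, the two null directions play different roles. We do not discuss monotonicity or the limit at null infinity.

Two tools are borrowed. One is the spinor representation of surfaces in $\R^{3,1}$ \cite{KL,Bay}. The other is Witten's identity \cite{Wi} with one chirality prescribed on the boundary, used as in \cite{DM} and by Hijazi and Montiel \cite{HM}; see also \cite{Ra}. The new steps are a minimization over spinors with arbitrarily many components, a nodal lemma which forces exactly two components, and the estimates which produce the maximal ball.

Section 2 contains examples and the two tools. In Section 3 we construct the reference, and in Section 4 we prove the main theorems.

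\section{Geometry of untrapped spheres}

We first give some examples and then derive the basic formulae.

\begin{exam}
Let $\Si$ be round of radius $R$, with $\alpha=0$ and constant $\theta_\pm$ such that $\theta_+\theta_-<4/R^2$. A reference is the round sphere of radius $R$ in $T^\perp$, with $\ell_-^0=\frac12R\theta_-(T-\nu)$ and $\theta_+^0=4/(R^2\theta_-)$. Hence
$$\cP=\frac R2\Big(1-\frac{R^2\theta_+\theta_-}4\Big)T .$$
So $m$ is the Hawking mass. It equals the mass parameter on the symmetry spheres of the Schwarzschild exterior.
\end{exam}

\begin{exam}
Let $(\Omega,g)$ be compact and not flat, with $R\ge0$, $k=0$ and with boundary a sphere with $H>0$. Theorem \ref{A} applies whatever the Gauss curvature of the boundary is, whereas the Brown--York mass may be undefined.
\end{exam}

\begin{exam}
A sphere with $\theta_+=0<\theta_-$ has null mean curvature vector, so its Wang--Yau energy is undefined. It has a unique reference by Proposition \ref{main} below, because the form \eqref{Q} is then obviously positive.
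\end{exam}

Write $\gamma=e^{2w}|dz|^2$ in a conformal coordinate $z=x+iy$. Let $L$ be the square root of the canonical bundle of $\Si$; it has degree $-1$. Sections of $L$ and $\bar L$ are written $a\,dz^{1/2}$ and $b\,d\bz^{1/2}$. In a Coulomb frame put
$$p=\tfrac14e^w\theta_+,\qquad q=\tfrac14e^w\theta_- .$$
These transform like the coefficient of $|dz|$. When $q>0$, we define the Hermitian form
\begin{equation}\label{Q}
Q(a)=\int_\Si\Big(\frac{|a_\bz|^2}q-p|a|^2\Big)dx\,dy,\qquad a\in H^1(L).
\end{equation}
For vector-valued $a$ we sum over the components. Reversing the orientation of $\Si$ only conjugates $Q$. We omit $dx\,dy$ from now on.

Identify $\R^{3,1}$ with the Hermitian $2\times2$ matrices, with $\langle X,X\rangle=-\det X$ and $T=I$. The group $SL(2,\C)$ acts by $X\mapsto GXG^*$. For column vectors $a,b\in\C^2$ write $a\wedge b=\det(a,b)$. Then $aa^*$ is future null, and
$$\langle aa^*,T\rangle=-\tfrac12|a|^2,\qquad\langle aa^*,bb^*\rangle=-\tfrac12|a\wedge b|^2 .$$

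\begin{lemm}\label{W}
Let $p_0,q$ be real, and let $a\in\Gamma(L\otimes\C^2)$ and $b\in\Gamma(\bar L\otimes\C^2)$ satisfy
\begin{equation}\label{dirac}
a_\bz=-qb,\qquad b_z=p_0a,\qquad a\wedge b\ne0\ \text{ everywhere}.
\end{equation}
Then $dX=ab^*dz+ba^*d\bz$ defines a spacelike immersion with metric $|a\wedge b|^2|dz|^2$. It has the Coulomb frame and expansions
\begin{equation}\label{frame}
\ell^0_-=\frac{2aa^*}{|a\wedge b|},\quad \ell^0_+=\frac{2bb^*}{|a\wedge b|},\quad\theta^0_+=\frac{4p_0}{|a\wedge b|},\quad\theta^0_-=\frac{4q}{|a\wedge b|}.
\end{equation}
Every conformal spacelike immersion of $\Si$ with a Coulomb frame arises in this way, possibly after a spatial reflection.
\end{lemm}

\begin{proof}
By \eqref{dirac}, $(ab^*)_\bz=p_0aa^*-qbb^*$ is Hermitian. So the form is closed and $X$ exists. The formulae for the metric and the normals follow by applying the matrix $(a,b)$ to the standard basis. The expansions follow from
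\begin{equation}\label{mc}
X_{z\bz}=\tfrac18|a\wedge b|^2\big(\theta^0_+\ell^0_--\theta^0_-\ell^0_+\big).
\end{equation}

Conversely, take a conformal immersion with a null frame. After a reflection if necessary, the frame $X_x,X_y,\ell^0_\pm$ determines $(a,b)$ up to a common phase, so that $X_z=ab^*$ and $\ell^0_\pm$ are as in \eqref{frame}. Since the sphere has only one spin structure, $a$ and $b$ are global sections. Define $p_0,q$ by \eqref{frame}. Then \eqref{mc} gives, for some $\lambda$,
$$a_\bz=\lambda a-qb,\qquad b_z=p_0a-\bar\lambda b .$$
Write $a\wedge b=e^{w_0+i\vartheta}$. Differentiating this gives $a_z\equiv(w_{0,z}+i\vartheta_z+\bar\lambda)a$ modulo $b$. Now differentiating $\ell_-^0$ gives
$$\alpha^0(\p_\bz)=i\vartheta_\bz-2\lambda .$$
A real $1$-form on the sphere is coclosed exactly when its value on $\p_\bz$ is $i\vartheta'_\bz$ for a real function $\vartheta'$. So $\lambda=0$ implies that the frame is Coulomb. If the frame is Coulomb, we choose the phase so that $\vartheta=\vartheta'$, and then $\lambda=0$.
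\end{proof}

Let $X$ be as in Lemma \ref{W}. Condition (3) of Definition \ref{ref} says that $X$ and $\Si$ have the same $q$. Moreover
\begin{equation}\label{dP}
d\cP=\frac{p_0-p}{2\pi}\,aa^*\,dx\,dy .
\end{equation}
So condition (4), with $T=I$, says that $(p_0-p)|a|^2dx\,dy=4\pi c\,dA$. Integration by parts gives
\begin{equation}\label{PQ}
2\pi\cP=\big(Q(a_i,a_j)\big)_{i,j=1,2}.
\end{equation}

Next we relate $Q$ to the enclosed region. Fix a spin structure on $\Omega$, with spinor bundle $S$, and let $\widetilde D=\sum e_j\cdot\tn_{e_j}$. Witten's identity \cite{Wi,PT,BC} reads
\begin{equation}\label{wit}
\int_\Omega\Big(|\tn\psi|^2-|\widetilde D\psi|^2+\tfrac12\langle(\mu+iJ\cdot)\psi,\psi\rangle\Big)=\int_{\p\Omega}\langle\cB\psi,\psi\rangle ,
\end{equation}
where $\cB=\sum_{j=1}^2\nu\cdot e_j\cdot\tn_{e_j}$ and $e_1,e_2$ are tangent to $\p\Omega$. Let $S^\pm$ be the $\pm1$ eigenbundles of $i\nu\cdot$. With $\theta_\pm$ and $\alpha$ taken in the frame $n\pm\nu$, the Gauss formula gives
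\begin{equation}\label{cB}
(\cB\psi)^-=\cD\psi^+-\tfrac12\theta_-\psi^-,\qquad(\cB\psi)^+=\cD^*\psi^--\tfrac12\theta_+\psi^+ ,
\end{equation}
where $\cD=i\sum e_j\cdot\big(\nabla^\Si_{e_j}+\frac12\alpha(e_j)\big):\Gamma(S^+)\to\Gamma(S^-)$.

For one orientation of $\Si$ we have $S^+=L$. In suitable unitary frames,
$$\cD(e^{-w/2}f)=-2e^{-3w/2}\big(f_\bz+\tfrac12\alpha(\p_\bz)f\big).$$
Choose real functions $\chi,\vartheta$ with $(\alpha+d\chi)(\p_\bz)=i\vartheta_\bz$, so that $\chi$ is the boost to a Coulomb frame. We identify $a\in\Gamma(L)$ with $\varphi=e^{(\chi-i\vartheta-w)/2}a\in\Gamma(S^+)$, and write $Q(\varphi)=Q(a)$. With $b=-a_\bz/q$ we then have
\begin{equation}\label{id}
\frac{2\cD\varphi}{\theta_-}=e^{(-\chi-i\vartheta-w)/2}b,\qquad 2Q(\varphi)=\int_\Si\Big(\frac{2|\cD\varphi|^2}{\theta_-}-\frac{\theta_+}2|\varphi|^2\Big)dA .
\end{equation}
Completing the square in \eqref{cB}, we find for every spinor $\psi$ on $\Si$
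\begin{equation}\label{sq}
2Q(\psi^+)=\int_\Si\Big(\langle\cB\psi,\psi\rangle+\frac2{\theta_-}|(\cB\psi)^-|^2\Big)dA .
\end{equation}

\begin{lemm}\label{pos}
Suppose that $\Si$ encloses $\Omega$ and $\theta_->0$ on $\Si$. Every $\varphi\in\Gamma(S^+)$ equals $\psi^+|_\Si$ for a spinor $\psi$ on $\Omega$ with
$$2Q(\varphi)\ge\int_\Omega|\tn\psi|^2 .$$
In particular $Q\ge0$. The kernel of $Q$ is isomorphic to the space of parallel spinors.
\end{lemm}

\begin{proof}
We solve $\widetilde D\psi=0$, with $\psi^+=\varphi$ on $\Si$ and $\psi^+=0$ on the rest of $\p\Omega$. For $k=0$ this elliptic problem is uniquely solvable on every compact spin manifold \cite[Section 6]{HM}. So it has index zero for every $k$. If $\varphi=0$, the right side of \eqref{wit} is $-\frac12\int\theta_-|\psi^-|^2$. Then $\psi$ is parallel and vanishes on $\Si$, so $\psi=0$. Hence the problem is uniquely solvable, and \eqref{wit} and \eqref{sq} give the inequality.

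Elements of the kernel of $Q$ are smooth by elliptic regularity, so they extend to parallel spinors. Conversely, a parallel $\psi$ has $\cB\psi=0$, and so $Q(\psi^+)=0$. If moreover $\psi^+=0$ on $\Si$, then $\psi^-=0$ by \eqref{cB}, and so $\psi=0$.
\end{proof}

\section{Construction of the reference surface}

In this section we work on the Riemann sphere alone. We are given smooth densities $p\ge0$ and $q>0$, and a smooth positive measure $\rho\,dx\,dy$ of total mass one. In the application this measure is $dA/|\Si|$. We want to show the following.

\begin{prop}\label{main}
An untrapped sphere has a reference with $c>0$ if and only if $Q$ is positive definite. The reference is then unique up to the isometries preserving the time orientation, and it bounds an immersed maximal spacelike ball.
\end{prop}

For a density $\delta$, put $Q_\delta(a)=Q(a)-\int\delta|a|^2$. Formula \eqref{dP} and Lemma \ref{pos} suggest what to look for.

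\begin{defi}
A {\it ground state} is a smooth nowhere vanishing section $a$ of $L\otimes\C^2$ such that, for $\delta=\rho/|a|^2$, the form $Q_\delta$ is nonnegative and its kernel contains the components of $a$.
\end{defi}

A ground state has $Q(a)=1$. We begin with a nodal lemma.

\begin{lemm}\label{nodal}
Suppose that $\delta$ is smooth, $p_0=p+\delta>0$ and $Q_\delta\ge0$. Let $u\ne0$ lie in the kernel of $Q_\delta$, and put $v=-u_\bz/q$. Then $u$ and $v$ have no common zero. In particular the kernel has dimension at most two.
\end{lemm}

\begin{proof}
We first show that
\begin{equation}\label{dual}
\int\frac{|b_z|^2}{p_0}\ge\int q|b|^2\qquad\text{for all }b\in H^1(\bar L).
\end{equation}
Since $\deg L=-1$, the operator $\bar\p$ on $L$ is bijective. Solve $a_\bz=-qb$. From $Q_\delta(a)\ge0$ we get $\int p_0|a|^2\le\int q|b|^2$. Hence
$$\int q|b|^2=\int a\,\overline{b_z}\le\Big(\int q|b|^2\Big)^{1/2}\Big(\int\frac{|b_z|^2}{p_0}\Big)^{1/2},$$
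which proves \eqref{dual}.

We have $u_\bz=-qv$ and $v_z=p_0u$. Suppose that $u$ and $v$ both vanish at $z=0$. Then $u_\bz$ and $v_z$ vanish there too. Therefore $u/z$ and $v/\bz$ are Lipschitz sections on the whole sphere. We compute
$$0\le Q_\delta(u/z)=\int\frac{q|v|^2-p_0|u|^2}{|z|^2}.$$
Inequality \eqref{dual} for $b=v/\bz$ says that the same integral is nonpositive. So $u/z$ also lies in the kernel, which means $(v/z)_z=p_0u/z$. Comparing with $v_z=p_0u$ gives $v=0$, and hence $u=0$, a contradiction.

Thus evaluation of $(u,v)$ at any point maps the kernel injectively to $\C^2$.
\end{proof}

\begin{coro}\label{imm}
The components of a ground state $a$ form a basis of $\ker Q_\delta$. With $b=-a_\bz/q$ and $p_0=p+\delta$, the pair $(a,b)$ satisfies \eqref{dirac}.
\end{coro}

\begin{proof}
If the components were dependent, $L$ would have a nowhere vanishing section. So they form a basis. Evaluation of $(u,v)$ at a point is then bijective, which says that $a\wedge b\ne0$.
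\end{proof}

\begin{lemm}\label{exist}
If $Q$ is positive definite, then a ground state exists.
\end{lemm}

\begin{proof}
By ellipticity, $Q^{1/2}$ is equivalent to the $H^1$ norm. We minimize
$$\mathcal F(a)=Q(a)-\int\rho\log\frac{|a|^2}q$$
over $H^1$ sections of $L\otimes\ell^2$, where $\ell^2$ is the space of square summable sequences. This functional is convex in the kernel $\sum_ia_i(z)\overline{a_i(z')}$, and that is why we allow infinitely many components.

By Jensen's inequality, $\mathcal F(a)\ge Q(a)-\log(CQ(a))$. So $Q$ is bounded along a minimizing sequence. Let $f_1,f_2,\dots$ be an $L^2$-orthonormal basis of eigensections of $Q$, with eigenvalues $0<\lambda_n\to\infty$. Write $a=\sum f_n\otimes v_n$ with $v_n\in\ell^2$, so that $Q(a)=\sum\lambda_n|v_n|^2$. The value $\mathcal F(a)$ depends only on the inner products of the $v_n$. By the Gram--Schmidt process we may therefore assume $v_n\in\C^n\subset\ell^2$.

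Along a subsequence each $v_n$ converges, and the tails are uniformly small in $L^2$. So the subsequence converges in $L^2$, and we may assume that it converges almost everywhere. The form $Q$ is lower semicontinuous. Fatou's lemma applied to $|a|^2/q-\log(|a|^2/q)\ge0$ now shows that the limit $a$ is a minimizer.

Put $\delta=\rho/|a|^2$. For $u\in H^1(L)$ and $s>0$, adjoin the new component $\sqrt s\,u$ to $a$. Minimality gives
$$sQ(u)\ge\int\rho\log\Big(1+s\frac{|u|^2}{|a|^2}\Big).$$
Dividing by $s$ and letting $s\to0$, we get $Q_\delta(u)\ge0$ by monotone convergence. In particular $\delta\in L^1$. Scaling $a$ gives $Q(a)=1$, that is, $Q_\delta(a)=0$. Hence every component of $a$ lies in the kernel of $Q_\delta$, and weakly
\begin{equation}\label{EL}
-(a_\bz/q)_z-pa=\delta a .
\end{equation}

Since $|\delta a|^2=\rho\delta\in L^1$, the elliptic estimate, summed over the components, gives $a\in H^2$. In dimension two this implies \cite{BW}
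\begin{equation}\label{mod}
|a(z)-a(z')|^2\le C\|a\|_{H^2}^2\,|z-z'|^2\log\frac1{|z-z'|}
\end{equation}
for nearby points. If $a$ had a zero, then $\int\delta$ would be at least a positive multiple of $\int_0\frac{dr}{r\log(1/r)}=\infty$. So $a$ has no zeros and $\delta$ is continuous.

It follows that $\ker Q_\delta$ is finite dimensional, so $a$ takes values in a finite dimensional subspace of $\ell^2$. By \eqref{EL}, $a$ is smooth. By Lemma \ref{nodal}, the subspace can be taken to be two dimensional.
\end{proof}

\begin{lemm}\label{uniq}
A ground state is unique up to the action of $U(2)$. Suppose that $(p_j,q_j,\rho_j)\to(p,q,\rho)$ smoothly, with all the forms $Q_j$ and $Q$ positive definite. Then the ground states $a_j$ subconverge smoothly to a ground state of the limit.
\end{lemm}

\begin{proof}
Let $a$ and $a'$ be ground states. Testing each form $Q_\delta$ with the other ground state gives
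$$2=Q(a)+Q(a')\ge\int\rho\Big(\frac{|a|^2}{|a'|^2}+\frac{|a'|^2}{|a|^2}\Big).$$
So $|a|=|a'|$, and $\delta$ is the same for both. By Corollary \ref{imm}, $a'=Ga$ for a constant matrix $G$, and $a^*(G^*G-I)a=0$. The map $[a]:\Si\to\C P^1$ has nonzero degree because $\deg L\ne0$. Hence it is onto, and $G$ is unitary.

For the second claim, $Q_j(a_j)=1$ bounds $a_j$ in $H^1$. The inequality $\int\delta_j|u|^2\le Q_j(u)$ bounds $\delta_j$ in $L^1$. So $a_j$ is bounded in $H^2$ by \eqref{EL}, and a subsequence converges uniformly to some $a\in H^2$. By Fatou's lemma $\rho/|a|^2$ is integrable, so $a$ has no zeros by \eqref{mod}. Then \eqref{EL} gives smooth convergence, and the defining conditions pass to the limit.
\end{proof}

By Lemma \ref{W}, a ground state defines an immersion $X$ with $\theta^0_\pm>0$. It remains to fill it in.

\begin{lemm}\label{ball}
The immersion $X$ defined by a ground state extends to a maximal spacelike immersion of the closed $3$-ball $B$, for which $\ell^0_+$ is outgoing.
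\end{lemm}

\begin{proof}
Let $q_*=(1+|z|^2)^{-1}$ and $\rho_*=q_*^2/\pi$. For $s\in[0,1]$ put
$$(1/q_s,\ p_s,\ \rho_s)=(1-s)\,(1/q_*,\ 0,\ \rho_*)+s\,(1/q,\ p,\ \rho).$$
The forms $Q_s$ depend affinely on $s$, so they are positive definite. Let $X_s$ be the immersion given by the ground state. Let $\mathcal I$ be the set of $s$ for which the lemma holds for $X_s$.

The unit sphere in $T^\perp$ has $q=p_0=q_*$ and $|a|^2=2q_*$. By Lemma \ref{pos} applied to the unit ball, a multiple of this $a$ is the ground state for $s=0$. So $0\in\mathcal I$.

Let $s_j\to s$. By Lemma \ref{uniq} we may assume, after passing to a subsequence and applying Euclidean motions and time translations, that $X_j=X_{s_j}\to X_s$ smoothly.

{\it $\mathcal I$ is open.} Suppose that $X_s$ bounds a maximal immersion $F$. Extend $X_j$ to immersions $F_j\to F$. The Jacobi operator $\Delta-|k|^2$ of $F$ is invertible under Dirichlet conditions. By the implicit function theorem, for large $j$ there is a small function $v_j$, vanishing on $\p B$, such that $F_j+v_jT$ is maximal. So $s_j\in\mathcal I$.

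{\it $\mathcal I$ is closed.} Suppose that $X_j$ bounds a maximal immersion $F_j$, with induced metric $g_j$. By the Gauss equation, $g_j$ has nonnegative Ricci curvature. The components of $F_j$ are $g_j$-harmonic. The outward normal of $\p B$ is $\nu=\frac12(e^\beta\ell_+^0-e^{-\beta}\ell^0_-)$ for some function $\beta$. The expansions of $X_j$ are uniformly positive, so the mean curvature and second fundamental form of $\p B$ satisfy
$$H=\tfrac12(e^\beta\theta^0_++e^{-\beta}\theta^0_-)\ge C^{-1}\cosh\beta,\qquad|A|\le C\cosh\beta .$$
Thus $H\ge C^{-1}$ and $|A|\le CH$, although we have no bound for $\beta$ yet.

We claim that a $g_j$-harmonic function $u$ with boundary values $f$ satisfies
\begin{equation}\label{grad}
|\nabla u|\le C\|f\|_{C^2(\Si)},
\end{equation}
with $C$ independent of $j$. Assume $\|f\|_{C^2}=1$. By Bochner's formula, $|\nabla u|^2$ attains its maximum at a boundary point. At that point, with $h=\p_\nu u$ and with derivatives taken along $\Si$,
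$$h\nabla h=-\nabla^2f(\nabla f),\qquad 0\le\tfrac12\p_\nu|\nabla u|^2=-Hh^2-h\Delta f+\langle\nabla f,\nabla h\rangle-A(\nabla f,\nabla f).$$
If $|h|\ge1$, this gives $Hh^2\le C|h|+CH$. So $h$ is bounded, which proves \eqref{grad}.

Write $F_j=(t_j,Y_j)$ with $Y_j:B\to\R^3$, and let $\hat g_j=g_j+dt_j^2$ be the flat metric pulled back by $Y_j$. Applying \eqref{grad} to $t_j$ gives $g_j\le\hat g_j\le Cg_j$. Applying it to the coordinate functions of $\Si=S^2\subset\R^3$ gives
\begin{equation}\label{chord}
d_{\hat g_j}(x,x')\ge C^{-1}d_\Si(x,x')\qquad\text{for }x,x'\in\p B .
\end{equation}
Since $Ric(g_j)\ge0$ and $H\ge C^{-1}$, every point is within a bounded distance of $\p B$. So the diameters are bounded.

The normal injectivity radius of $\p B$ in $\hat g_j$ is bounded below. Indeed, the maps $Y_j|_\Si$ converge smoothly to an immersion, so the focal distance is bounded below. If the claim failed, there would be arbitrarily short straight chords meeting $\p B$ orthogonally. By \eqref{chord} their two endpoints would approach each other on $\Si$. The chords would then become tangent to the limit immersion, which is impossible.

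Therefore $(B,\hat g_j)$ is covered by a bounded number of Euclidean balls and boundary charts of uniform size, each embedded by $Y_j$. By the usual compactness argument (see \cite{Ko}), after diffeomorphisms of $B$ fixing $\p B$, the maps $Y_j$ subconverge smoothly to an immersion. In these charts $t_j$ solves
$$\dv\frac{\hat\nabla t_j}{\sqrt{1-|\hat\nabla t_j|^2}}=0,\qquad|\hat\nabla t_j|^2\le1-C^{-1},$$
with smoothly convergent boundary values. This equation is uniformly elliptic along the sequence, so all derivatives of $t_j$ are bounded \cite[Chapters 6 and 13]{GT}. A subsequential limit of $F_j$ is the required immersion for $X_s$.

Hence $\mathcal I=[0,1]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Take $\rho\,dx\,dy=dA/|\Si|$. Suppose that $Q$ is positive definite, and let $a$ be the ground state. Replacing $a$ by $sa$, with $s>0$, multiplies $X$ by $s^2$. Choose $s$ so that the areas agree. By Lemma \ref{W}, \eqref{dP} and Lemma \ref{ball}, we obtain a reference with $c>0$ which bounds a maximal ball.

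Conversely, take a reference with $c>0$. After an isometry we have $T=I$, and Lemma \ref{W} gives $a$ and $p_0$. By \eqref{dP}, $\delta=p_0-p$ is a positive multiple of $\rho/|a|^2$. The form \eqref{Q} of the surface $X$ is $Q_\delta$. It is nonnegative by Lemma \ref{pos}, applied to the hypersurface bounded by $X$, and its kernel contains the components of $a$. So $Q$ is positive definite, and a multiple of $a$ is a ground state. Lemma \ref{uniq} and the area condition determine $X$, $\ell^0_\pm$ and $T$ up to an isometry.
\end{proof}

\section{Quasi-local energy-momentum and its limit at infinity}

We now prove the main results.

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{pos}, $Q$ is positive definite. So Proposition \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(1) By \eqref{PQ}, the matrix $\cP$ is positive definite, since $Q$ is positive definite and $a_1,a_2$ are independent. This says that $\cP$ is future timelike.

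(2) If $\Omega\subset\R^{3,1}$, the inclusion of $\Si$ is a reference with $\sigma=0$ and $c=0$. The form $Q$ has a kernel, so no reference has $c>0$, by Proposition \ref{main}. Hence $\cP=0$ for every reference.

Conversely, $\cP=0$ implies $c=0$, and so $p_0=p$. The two components of $a$ then lie in the kernel of $Q$. By Lemma \ref{pos} there are two independent parallel spinors, so $\tn$ is flat. The skew-Hermitian and Hermitian parts of its curvature are the Gauss and Codazzi expressions of $(g,k)$ for a hypersurface in $\R^{3,1}$. Their vanishing gives the local embeddings.

(3) We have just seen that $\ker Q$ is zero if $c>0$, and has dimension two if $c=0$. By Lemma \ref{pos}, neither is possible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Rescale lengths by $1/r$. Write $\Si=\Si_r$ and $\e=r^{-\tau}$, so that $\e^2=o(1/r)$ and $1/r\le\e$. On $\Si$, the quantities $g-\delta$, $\p g$, $k$ and $\theta_\pm-\hat H$ are $O(\e)$. Thus $\Si$ is untrapped for large $r$. Bounded shape gives uniform area bounds, a uniform Sobolev inequality, and, by the Lichnerowicz formula on $\Si$, uniform elliptic estimates for $\cD$ and $\cB$.

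Trivialize $S$ by the orthonormalized coordinate frame. Let $\psi_1,\psi_2$ be orthonormal constant spinors, let $\varphi_i=\psi_i^+$, and let $V$ be the span of $\varphi_1,\varphi_2$. Note that $\cB\psi_i=O(\e)$ and $|\varphi_1|^2+|\varphi_2|^2=1$.

\smallskip
{\it Step 1.} We claim that
\begin{gather}
\frac r{2\pi}\big(Q(\varphi_i,\varphi_j)\big)=\mathbf P+o(1),\label{s1}\\
|Q(\varphi_i,\eta)|\le C\e\|\eta\|_{H^1}\quad\text{for all }\eta,\label{s2}\\
Q(\eta)\ge C^{-1}\|\eta\|^2_{H^1}\quad\text{if }\eta\perp V\text{ in }L^2,\label{s3}
\end{gather}
where $\mathbf P$ is a Hermitian matrix with eigenvalues $E\pm|\Pi|$.

In the original scale, let $\psi$ be a constant spinor. The integral of $\langle\cB\psi,\psi\rangle$ over large coordinate spheres tends to $4\pi\langle(E+i\Pi\cdot)\psi,\psi\rangle$ \cite{Wi,PT,BC}. The volume integrand in \eqref{wit} is $O(|x|^{-2-2\tau}+|\mu|+|J|)$, which is integrable. So the integral over $\Si_r$ has the same limit. After rescaling, the last term of \eqref{sq} is $O(\e^2)$. This proves \eqref{s1}. Polarizing \eqref{sq} gives \eqref{s2}.

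To prove \eqref{s3}, let $W\subset\R^3$ be the Euclidean domain bounded by $\Si$, and mark its Euclidean objects with a hat. The inward normal injectivity radius of $\Si$ equals its focal distance. Otherwise two sheets of a parallel surface would touch from opposite sides, each with positive mean curvature towards the other, which is impossible. So $W$ contains a collar uniformly bi-Lipschitz to $\Si\times[0,C^{-1}]$. The first nonzero eigenvalue of the Laplacian of $\Si$ is bounded below in terms of its curvature and diameter \cite{LY}. So the Poincar\'e and trace inequalities hold uniformly on this collar.

Given $\eta$, let $\psi$ be its extension to $W$ from Lemma \ref{pos}. Then $\psi|_\Si$ differs from a constant spinor by at most $C\hat Q(\eta)^{1/2}$ in $L^2(\Si)$. Since $\hat V$ is the kernel of $\hat Q$, the elliptic estimate gives
$$\operatorname{dist}_{H^1}(\eta,\hat V)^2\le C\hat Q(\eta).$$
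Orthogonal projection identifies $\hat S^+$ with $S^+$, up to $O(\e)$ in $C^1$. Under this identification, $|Q(\eta)-\hat Q(\eta)|\le C\e\|\eta\|^2_{H^1}$ by \eqref{id}, and $V$ is $O(\e)$-close to $\hat V$. This proves \eqref{s3}.

Since $E>|\Pi|$ and $\e^2=o(1/r)$, it follows for large $r$ that
\begin{equation}\label{co}
Q\Big(\sum c_i\varphi_i+\eta\Big)\ge C^{-1}\Big(\frac1r\sum|c_i|^2+\|\eta\|_{H^1}^2\Big)\qquad\text{for }\eta\perp V .
\end{equation}
So $Q$ is positive definite, and Proposition \ref{main} gives the unique reference.

\smallskip
{\it Step 2.} Let $u$ be $r^{-1/2}$ times the ground state, viewed as a section of $S^+\otimes\C^2$. Then $Q(u)=1/r$, and for all $\zeta$
\begin{equation}\label{gs}
Q(\zeta)\ge\frac1{r|\Si|}\int\frac{|\zeta|^2}{|u|^2}dA,\qquad Q(u_i,\zeta)=\frac1{r|\Si|}\int\frac{\langle u_i,\zeta\rangle}{|u|^2}dA .
\end{equation}
Write $u=G\varphi+\eta$, where $G$ is a constant $2\times2$ matrix, $\varphi=(\varphi_1,\varphi_2)^t$ and $\eta\perp V$. By \eqref{co}, $|G|\le C$. Taking $\zeta=\varphi_1,\varphi_2$ in the inequality in \eqref{gs} and using \eqref{s1}, we get
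\begin{equation}\label{inv}
\int|u|^{-2}dA\le C .
\end{equation}
Now take $\zeta=\eta_i$ in the equation in \eqref{gs}. Together with \eqref{s2}, \eqref{s3} and \eqref{inv}, this gives $\|\eta\|_{H^1}\le C\e$.

We claim that $G^{-1}$ is bounded. Suppose instead that the smaller singular value of $G$ tends to zero along a sequence. Then $|G\varphi|\le C|\psi^+|+o(1)$ for a constant unit spinor $\psi$. The section $\psi^+$ is uniformly Lipschitz, and it vanishes at some point $x_0$ because $S^+$ is nontrivial. For fixed $\kappa>0$, the area of $\{|\eta|>\kappa\}$ tends to zero. Outside this set, $|u|\le Cd(\cdot,x_0)+2\kappa$ for large $r$. Hence
$$\liminf\int|u|^{-2}dA\ge C^{-1}\log(1/\kappa)-C .$$
For small $\kappa$ this contradicts \eqref{inv}.

\smallskip
{\it Step 3.} Put $\xi=u+2\cD u/\theta_-$ and $\Psi=(\psi_1,\psi_2)^t$. By \eqref{cB} and \eqref{gs},
$$(\cB\xi)^-=0,\qquad(\cB\xi)^+=\frac{2u}{r|\Si||u|^2}.$$
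So $\|\cB\xi\|_{L^2}\le C/r$ by \eqref{inv}, and therefore $\|\cB(\xi-G\Psi)\|_{L^2}\le C\e$. Also
$$\xi-G\Psi=\eta+\frac2{\theta_-}\big(\cD\eta+G(\cB\Psi)^-\big)$$
is $O(\e)$ in $L^2$. Hence it is $O(\e)$ in $H^1$, and so in $L^4$.

In a unitary frame $\xi$ is a $2\times2$ matrix. By Lemma \ref{W} and \eqref{id}, the immersion defined by $u$ has area
$$\int|\det\xi|^2dA=|\det G|^2\,|\Si|\,(1+O(\e)).$$
So the reference is defined by $su$, where $s^2=|\det G|^{-1}(1+O(\e))$. By \eqref{PQ}, \eqref{s1}, \eqref{s2} and the bound for $\eta$,
$$r\,\cP=\frac{G\,\mathbf P\,G^*}{|\det G|}+o(1).$$
Taking determinants, we get $r^2m^2\to\det\mathbf P=E^2-|\Pi|^2$. In the original scale, $rm$ is $m(\Si_r)$. This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} Anderson, M. T., {\it On boundary value problems for Einstein metrics}, Geom. Topol. \textbf{12} (2008), 2009--2045.

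\bibitem{BC} Bartnik, R. and Chru\'sciel, P. T., {\it Boundary value problems for Dirac-type equations, with applications}, arXiv:math/0307278.

\bibitem{Bay} Bayard, P., {\it On the spinorial representation of spacelike surfaces into 4-dimensional Minkowski space}, arXiv:1212.3543.

\bibitem{BW} Brezis, H. and Wainger, S., {\it A note on limiting cases of Sobolev embeddings and convolution inequalities}, Comm. Partial Differential Equations \textbf{5} (1980), 773--789.

\bibitem{BLY} Brown, J. D., Lau, S. R. and York, J. W., {\it Canonical quasilocal energy and small spheres}, Phys. Rev. D \textbf{59} (1999), 064028.

\bibitem{BY} Brown, J. D. and York, J. W., {\it Quasilocal energy and conserved charges derived from the gravitational action}, Phys. Rev. D \textbf{47} (1993), 1407--1419.

\bibitem{CWY} Chen, P.-N., Wang, M.-T. and Yau, S.-T., {\it Minimizing properties of critical points of quasi-local energy}, Comm. Math. Phys. \textbf{329} (2014), 919--935.

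\bibitem{DM} Dougan, A. J. and Mason, L. J., {\it Quasilocal mass constructions with positive energy}, Phys. Rev. Lett. \textbf{67} (1991), 2119--2122.

\bibitem{FST} Fan, X.-Q., Shi, Y. and Tam, L.-F., {\it Large-sphere and small-sphere limits of the Brown-York mass}, Comm. Anal. Geom. \textbf{17} (2009), 37--72.

\bibitem{GT} Gilbarg, D. and Trudinger, N. S., {\it Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{HM} Hijazi, O. and Montiel, S., {\it A holographic principle for the existence of parallel spinor fields and an inequality of Shi-Tam type}, Asian J. Math. \textbf{18} (2014), 489--506; arXiv:1502.04859.

\bibitem{Ko} Kodani, S., {\it Convergence theorem for Riemannian manifolds with boundary}, Compositio Math. \textbf{75} (1990), 171--192.

\bibitem{KL} Konopelchenko, B. G. and Landolfi, G., {\it Generalized Weierstrass representation for surfaces in multi-dimensional Riemann spaces}, J. Geom. Phys. \textbf{29} (1999), 319--333.

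\bibitem{LY} Li, P. and Yau, S.-T., {\it Estimates of eigenvalues of a compact Riemannian manifold}, Proc. Sympos. Pure Math. \textbf{36} (1980), 205--239.

\bibitem{MTX} Miao, P., Tam, L.-F. and Xie, N., {\it Critical points of Wang-Yau quasi-local energy}, Ann. Henri Poincar\'e \textbf{12} (2011), 987--1017.

\bibitem{Ni} Nirenberg, L., {\it The Weyl and Minkowski problems in differential geometry in the large}, Comm. Pure Appl. Math. \textbf{6} (1953), 337--394.

\bibitem{PT} Parker, T. and Taubes, C. H., {\it On Witten's proof of the positive energy theorem}, Comm. Math. Phys. \textbf{84} (1982), 223--238.

\bibitem{Pe1} Penrose, R., {\it Naked singularities}, Ann. New York Acad. Sci. \textbf{224} (1973), 125--134.

\bibitem{Pe2} Penrose, R., {\it Some unsolved problems in classical general relativity}, Seminar on Differential Geometry, Ann. of Math. Stud. \textbf{102} (1982), 631--668.

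\bibitem{Ra} Raulot, S., {\it The Dirac operator on untrapped surfaces}, Comm. Math. Phys. \textbf{318} (2013), 411--427.

\bibitem{ST} Shi, Y. and Tam, L.-F., {\it Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature}, J. Differential Geom. \textbf{62} (2002), 79--125.

\bibitem{SWW} Shi, Y., Wang, G. and Wu, J., {\it On the behavior of quasi-local mass at the infinity along nearly round surfaces}, arXiv preprint, June 2008.

\bibitem{Sz} Szabados, L. B., {\it On the positivity of the quasi-local mass}, Classical Quantum Gravity \textbf{10} (1993), 1899--1905.

\bibitem{WY} Wang, M.-T. and Yau, S.-T., {\it Isometric embeddings into the Minkowski space and new quasi-local mass}, Comm. Math. Phys. \textbf{288} (2009), 919--942.

\bibitem{WY2} Wang, M.-T. and Yau, S.-T., {\it Limit of quasilocal mass at spatial infinity}, Comm. Math. Phys. \textbf{296} (2010), 271--283.

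\bibitem{Wi} Witten, E., {\it A new proof of the positive energy theorem}, Comm. Math. Phys. \textbf{80} (1981), 381--402.

\bibitem{ZAY} Zhao, B., Andersson, L. and Yau, S.-T., {\it Strong field behavior of Wang-Yau quasi-local energy}, arXiv:2406.10751.

\end{thebibliography}
\end{document}
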